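\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, top=2.4cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Dihedral convexity and the $3$-dimensional $K(\pi,1)$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Przytycki that Artin groups of dimension at most $3$ satisfy the $K(\pi,1)$ conjecture. We use the harmonic heights of OpenAI, but we need to analyse them only on cosets of parabolic subgroups of rank at most $2$.
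\end{abstract}

\maketitle

\section{Introduction}

Every Artin group is the fundamental group of a complex manifold built from the reflection representation of its Coxeter group. The $K(\pi,1)$ conjecture, attributed to Arnold, Brieskorn, Pham, and Thom, says that this manifold is aspherical. We refer to \cite{Del72,CD95,Par14} for the classical cases, and to \cite{PS21,HH26,OAI26} for later progress. Our purpose is to give a short proof of the following result of Huang and Przytycki.

\begin{thm}[{\cite[Thm~1.1]{HP25}}]
\label{thm:main}
The $K(\pi,1)$ conjecture holds for every Artin group $A$ of dimension $\le 3$. Consequently, such groups are torsion free.
\end{thm}

Here the standard generating set $S$ of $A$ is finite. A subset of $S$ is \emph{spherical} if it generates a finite subgroup of the Coxeter group, and the \emph{dimension} of $A$ is the largest size of a spherical subset.

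We know of two earlier proofs. The one in \cite{HP25} rests on a long analysis of $8$- and $10$-cycles in the Artin complex of type $H_3$. The other is the recent preprint \cite{OAI26}, which treats all Artin groups. There one filters the Deligne complex by a height function and shows that every descending link is empty or contractible. This requires two algebraic estimates valid in arbitrary rank: a two-point inequality, and an obstruction to isolated harmonic layers. We use essentially the same height function, but neither of these estimates, and no result of \cite{HP25} or \cite{OAI26}.

\subsection{Convex profiles}
For distinct $s,t\in S$, let $m_{st}$ be the Coxeter exponent and let $c_{st}=2\cos(\pi/m_{st})$, which is $2$ for $m_{st}=\infty$. We write $A_T$ for the subgroup generated by $T\subset S$. We order $\R[z]$ by declaring a polynomial positive if its leading coefficient is positive.

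\begin{defin}
\label{def:profile}
A \emph{profile} on $A$ is a function $d\colon A\to\R[z]^S$ such that
\begin{enumerate}[(1)]
\item the coefficients of all the $d_s(g)$ lie in one finitely generated additive submonoid of $\R_{\ge0}$, and
\item $d_s(gt)=d_s(g)$ for all $g\in A$ and all distinct $s,t\in S$.
\end{enumerate}
Let $\sigma=gA_T$ with $T$ spherical. The \emph{harmonic extension} $h(\sigma)\in\R[z]^S$ is the unique solution of
\[
h_s=d_s(g)\quad\text{for } s\notin T,\qquad 2h_s=1+\sum_{t\neq s}c_{st}h_t\quad\text{for } s\in T.
\]
For $s\in T$ and $g'\in\sigma$, the coset $g'A_{T\setminus\{s\}}$ is \emph{negative in $\sigma$} if $d_s(g')<h_s(\sigma)$. The profile is \emph{convex} if the following hold for all such $\sigma$.
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item If $|T|=1$, then at most one element of $\sigma$ is negative in $\sigma$.
\item If $T=\{s,t\}$, consider the graph whose vertices are the cosets of $\gen s$ and $\gen t$ in $\sigma$, and whose edges are the elements of $\sigma$. Then the subgraph spanned by the negative vertices is empty or a tree.
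\end{enumerate}
\end{defin}

Theorem~\ref{thm:main} is the combination of the following two results and Theorem~\ref{thm:CD}.

\begin{thm}
\label{thm:exists}
Every Artin group has a convex profile.
\end{thm}

\begin{thm}
\label{thm:criterion}
If an Artin group of dimension $\le 3$ has a convex profile, then its Deligne complex is contractible.
\end{thm}

The following ideas are due to \cite{OAI26}: to add a frame vertex to the diagram, to record the layers of the twisted frame object, and to well-order the spherical cosets by harmonic extensions, comparing the top layers first. Our proof is shorter for two reasons.

First, Definition~\ref{def:profile} asks nothing of the cosets of rank $3$. Their descending links might be disconnected, but this can only create $1$-cells, which is harmless since the Deligne complex is simply connected. Thus the types $A_3,B_3,$ and $H_3$ are never examined, and what remains is a statement about paths in a graph.

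Second, we break ties between heights only after comparing all the layers, and not one layer at a time. Then affine subdiagrams need no special treatment. In return, we have to allow a tie in the top layer of a dihedral coset, and we dispose of it by truncating that layer.

The argument does not reach dimension $4$, and it does not give the geometric results of \cite{HP25}.

\subsection{Reading guide}
Section~\ref{sec:prelim} lists the results that we quote. In Section~\ref{sec:twists}, we let $A$ act on the derived category of a preprojective algebra, and we prove two lemmas on this action. Section~\ref{sec:dihedral}, which is the core of the article, contains the proof of Theorem~\ref{thm:exists}. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:3dim}, which does not depend on Sections~\ref{sec:twists} and~\ref{sec:dihedral}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Deligne complex}
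We assume $S\neq\emptyset$. By \cite{Lek83}, each $A_T$ is the Artin group with generating set $T$. The \emph{Deligne complex} $\Phi$ is the geometric realisation of the poset of cosets $gA_T$ with $T$ spherical, ordered by inclusion. The \emph{rank} of $gA_T$ is $|T|$.

\begin{thm}[{\cite[\S1.5]{CD95}}]
\label{thm:CD}
The universal cover of the manifold in the $K(\pi,1)$ conjecture is homotopy equivalent to $\Phi$.
\end{thm}

Thus $\Phi$ is simply connected, and the conjecture holds exactly when $\Phi$ is contractible. In that case $A$ has a finite-dimensional classifying space, and so it is torsion free.

Let $C$ be the $S\times S$ matrix with diagonal entries $2$ and other entries $-c_{st}$. A set $T$ is spherical if and only if the principal submatrix $C_T$ is positive definite \cite[Ch.~V, \S4.8]{Bou02}.

\begin{lem}
\label{lem:PF}
Let $\emptyset\neq T\subset S$.
\begin{enumerate}[(i)]
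\item If $T$ is spherical, then the entries of $C_T^{-1}$ are nonnegative.
\item If there is $p\in\R_{\ge0}^S$ with $(Cp)_s>0$ for all $s\in T$, then $T$ is spherical.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C_T=2-B$. By the Perron--Frobenius theorem, the spectral radius $\lambda$ of $B$ is an eigenvalue with a nonnegative eigenvector $q$. Hence $T$ is spherical exactly when $\lambda<2$, and then $C_T^{-1}=\sum_{n\geq 0}B^n/2^{n+1}$. In (ii), we have $(2-\lambda)\langle q,p|_T\rangle=\langle q,C_T(p|_T)\rangle\ge\langle q,(Cp)|_T\rangle>0$, and so $\lambda<2$.
\end{proof}

\subsection{Dihedral Artin groups}
\label{subsec:dihedral}
Let $T=\{s,t\}$ with $m=m_{st}<\infty$. Let $\Delta\in A_T$ be the element represented by the two alternating words of length $m$. We write $g\preceq g'$ if $g^{-1}g'$ is represented by a positive word in $s,t$. By \cite{BS72,Del72}, any two elements of $A_T$ have a common upper bound and a common lower bound, and
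\begin{equation}
\label{eq:garside}
b\preceq us^{-1}\ \text{ and }\ b\preceq ut^{-1}\quad\text{imply}\quad b\preceq u\Delta^{-1}.
\end{equation}

Let $\Theta$ be the graph whose edges are the elements $g\in A_T$, where $g$ has endpoints $g\gen s$ and $g\gen t$. The \emph{apartment} $\Sigma_g$ is the $2m$-cycle in $\Theta$ formed of the edges $gw$, where $w$ is a prefix, possibly empty or full, of one of the two alternating words of length $m$.

\subsection{Morse theory}
Let $K$ be a simplicial complex, and let $\eta$ be a map from $K^0$ to a well-ordered set that takes distinct values on neighbours. The \emph{descending link} of a vertex $v$ is the subcomplex of its link spanned by the vertices $u$ with $\eta(u)<\eta(v)$. We use the following form of the Morse lemma of \cite{BB97}.

\begin{lem}
\label{lem:morse}
Let $q\ge0$. Suppose that the reduced homology of each descending link vanishes in all degrees $\ge q$. Then $H_n(K)=0$ for all $n>q$.
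\end{lem}

\begin{proof}
Suppose that a nonzero class exists, and represent it by a cycle $\zeta$ for which the maximum of $\eta$ on the vertices of $\zeta$ is least. For each vertex $v$ attaining that maximum, the simplices of $\zeta$ containing $v$ form a cone over a reduced $(n-1)$-cycle in the descending link of $v$. This cycle bounds a chain $\beta_v$ in the descending link. Adding to $\zeta$ the boundaries of the cones $v*\beta_v$, with suitable signs, lowers the maximum, which is a contradiction.
\end{proof}

\subsection{Preprojective algebras}
Let $\Gamma$ be a finite connected simplicial graph that is not a Dynkin diagram of type ADE. We write $i\sim j$ for neighbours. Choose signs $\epsilon_{ij}=-\epsilon_{ji}$ according to an acyclic orientation of $\Gamma$. The completed \emph{preprojective algebra} $\Pi$ over $\mathbb C$ has an idempotent $e_i$ for each vertex, an arrow $x_{ij}\in e_i\Pi e_j$ for each ordered pair $i\sim j$, and relations $\sum_{j\sim i}\epsilon_{ij}x_{ij}x_{ji}=0$. Let $I_i=\Pi(1-e_i)\Pi$. The simple right $\Pi$-modules are the one-dimensional modules $E_i=\Pi/I_i$, and $I_ie_j=\Pi e_j$ for $j\neq i$. We view the vertices of $\Gamma$ as the generators of the simply laced Coxeter group with diagram $\Gamma$. Tensor products are taken over $\Pi$.

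\begin{thm}[{\cite[\S III.1]{BIRS09}, \cite[\S1.1 and \S2]{AIRT12}}]
\label{thm:BIRS}
\leavevmode
\begin{enumerate}[(i)]
\item Right multiplications by the $\epsilon_{ij}x_{ij}$ and by the $x_{ji}$ give an exact sequence
\[
0\to\Pi e_i\to\bigoplus_{j\sim i}\Pi e_j\to I_ie_i\to0.
\]
\item The functor $-\Lt I_i$ is an autoequivalence of the derived category of right $\Pi$-modules.
\item If the word $i_1\cdots i_n$ is reduced, then $I_{i_1}\Lt\cdots\Lt I_{i_n}$ is isomorphic to the bimodule $I_{i_1}\cdots I_{i_n}$, which depends only on the element of the Coxeter group represented by the word.
\item If $i_1\cdots i_n$ is reduced, then $E_{i_1}\Lt I_{i_2}\Lt\cdots\Lt I_{i_n}$ is a module. Its dimension vector is obtained from the simple root $\alpha_{i_1}$ by applying successively the reflections $i_2,\dots,i_n$.
\end{enumerate}
\end{thm}

Let $\cD$ be the full subcategory of the derived category formed of the complexes with finite-dimensional total cohomology. Let $\cD^{\le k}$ (resp.\ $\cD^{\ge k}$) consist of the objects with cohomology in degrees $\le k$ (resp.\ $\ge k$). We identify modules with the objects of $\cD^{\le 0}\cap\cD^{\ge 0}$. For $X\in\cD^{\le k}$ we have the truncation triangle
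\begin{equation}
\label{eq:trunc}
X^{<k}\to X\to H^k(X)[-k]\to X^{<k}[1].
\end{equation}

\section{Twists}
\label{sec:twists}

\subsection{The action}
We first replace the Coxeter diagram of $A$ by a weighted simply laced one. This is a variant of the unfoldings in \cite{Cri99,HL24}, with the frame vertex of \cite{OAI26}.

\begin{constr}
\label{constr:unfold}
For each pair $\{s,t\}\subset S$ we define a graph $P_{st}$ with weighted vertices. If $m_{st}<\infty$, then $P_{st}$ is the linear graph with vertices $1,\dots,m_{st}-1$, where $p$ has weight $\sin(p\pi/m_{st})$. Otherwise, $P_{st}$ is a triangle with all weights $1$. In both cases, the weights of the neighbours of a vertex add up to $c_{st}$ times its weight.

Let $\Omega=\{1,2,3,4\}\times\prod_{\{s,t\}}P_{st}^0$. The weight of an element of $\Omega$ is the product of the weights of its coordinates in the $P_{st}$, scaled so that $\Omega$ has total weight $1$. The vertex set of $\Gamma$ is the union of a vertex $o$ and the sets $\Gamma_s=\{s\}\times\Omega$ for $s\in S$. The vertex $o$ is a neighbour of all the others. For $s\neq t$, we join $(s,\omega)$ to $(t,\omega')$ if the coordinates of $\omega,\omega'$ in $P_{st}$ are neighbours and their remaining coordinates agree. For $i=(s,\omega)$, let $w_i$ be the weight of $\omega$.
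\end{constr}

Since $o$ has valence $\ge4$, the graph $\Gamma$ is not a Dynkin diagram. There are no edges within $\Gamma_s$. For $t\neq s$ and $j\in\Gamma_t$ we have
\begin{equation}
\label{eq:weights}
\sum_{i\in\Gamma_s,\ i\sim j}w_i=c_{st}w_j.
\end{equation}

For a complex $X$ and $s\in S$, let $Xs$ be obtained by applying to $X$ the commuting functors $-\Lt I_i$ for all $i\in\Gamma_s$. If $m=m_{st}<\infty$, then the subgraph induced on $\Gamma_s\cup\Gamma_t$ is a disjoint union of Dynkin diagrams of type $A_{m-1}$, which have Coxeter number $m$. Hence substituting $\prod_{i\in\Gamma_s}i$ for $s$ and $\prod_{i\in\Gamma_t}i$ for $t$ turns both alternating words of length $m$ into reduced words for the longest element $w_0$ of the Coxeter group of that subgraph \cite[Ch.~V, \S6, Ex.~2]{Bou02}. By Theorem~\ref{thm:BIRS}(ii,iii), we obtain a right action $X\mapsto Xg$ of $A$ by autoequivalences, defined up to isomorphism.

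For a module $M$, let
\[
V_s(M)=\bigoplus_{i\in\Gamma_s}Me_i,\qquad N_s(M)=\bigoplus_{i\in\Gamma_s}\bigoplus_{j\sim i}Me_j.
\]
The elements $\epsilon_{ij}x_{ij}$ and $x_{ji}$ define maps $a\colon V_s(M)\to N_s(M)$ and $b\colon N_s(M)\to V_s(M)$ with $ba=0$.

The inclusions $I_i\subset\Pi$ induce a morphism $\iota\colon Xs\to X$, which gives isomorphisms
\begin{equation}
\label{eq:outside}
H^k(Xs)e_j\cong H^k(X)e_j\qquad\text{for } j\notin\Gamma_s.
\end{equation}
We use them to identify $N_s(H^k(Xs))$ with $N_s(H^k(X))$. Tensoring $X$ with the sequences in Theorem~\ref{thm:BIRS}(i) gives a long exact sequence
\begin{equation}
\label{eq:les}
\cdots\to V_s(H^k(X))\xrightarrow{\ a\ }N_s(H^k(X))\xrightarrow{\ b\ }V_s(H^k(Xs))\to V_s(H^{k+1}(X))\to\cdots,
\end{equation}
where $a$ is the map of the module $H^k(X)$, and $b$ is the map of the module $H^k(Xs)$. In particular, $X\in\cD$ if and only if $Xs\in\cD$, and so $A$ acts on $\cD$. Positive words $w$ preserve each $\cD^{\le k}$. By \eqref{eq:trunc}, for such $w$ we have
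\begin{equation}
\label{eq:top}
H^k(Xw)\cong H^0\big(H^k(X)\,w\big)\qquad\text{for } X\in\cD^{\le k}.
\end{equation}

All the spaces and maps in \eqref{eq:les} are direct sums over $i\in\Gamma_s$. For such a sum $U=\bigoplus_i U_i$, we write $|U|=\sum_i w_i\dim U_i$. For $X\in\cD$, let
\[
d^k_s(X)=|V_s(H^k(X))|,\qquad \nu^k_s(X)=|N_s(H^k(X))|.
\]
By \eqref{eq:weights}, we have
\begin{equation}
\label{eq:nu}
\nu_s^k(X)=\dim H^k(X)e_o+\sum_{t\ne s}c_{st}\,d^k_t(X).
\end{equation}
Finally, we set $d_s(X)=\sum_{k\ge0}d^k_s(X)z^k$ and $\nu_s(X)=\sum_{k\ge0}\nu^k_s(X)z^k$. Note that the negative degrees are discarded.

\subsection{Powers of a generator}

\begin{lem}
\label{lem:panel}
Let $X\in\cD$, $s\in S$, and $k\in\mathbb Z$. Write $\nu=\nu^k_s(X)$ and $\delta_n=d^k_s(Xs^n)$ for $n\in\mathbb Z$.
\begin{enumerate}[(i)]
\item We have $\delta_n+\delta_{n'}\ge\nu$ for $n\ne n'$.
\item If $X\in\cD^{\le k}$, then $\delta_1\le\delta_2=\delta_3=\cdots$. In particular, $\delta_2\ge\nu/2$.
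\item If $X\in\cD^{\le k}$ and $\delta_0+\delta_1=\nu$, then $H^k(X)\,s$ is a module, and $X^{<k}s\cong(Xs)^{<k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_n=V_s(H^k(Xs^n))$, with its maps $a_n\colon V_n\to N$ and $b_n\colon N\to V_n$, where $N=N_s(H^k(X))$. Let $F_n=\operatorname{im}a_n$. By \eqref{eq:les}, we have $F_n=\ker b_{n+1}\supset F_{n+1}$. Thus for $n<n'$ we have $\delta_n\ge|F_n|$ and $\delta_{n'}\ge\nu-|F_{n'-1}|\ge\nu-|F_n|$, which proves (i).

Suppose $X\in\cD^{\le k}$. By \eqref{eq:les}, for $n\ge1$ the map $b_n$ is onto, and so $\delta_n=\nu-|F_{n-1}|$ and $F_n=\operatorname{im}(a_nb_n)$. Since $\iota$ induces a homomorphism of modules that is the identity on $N$, the map $a_nb_n$ does not depend on $n$. Hence $F_0\supset F_1=F_2=\cdots$. This proves the first assertion of (ii), and the second follows from (i).

In (iii), we have $\delta_0=|F_0|$, and so $a_0$ is injective. By \eqref{eq:les} applied to the module $H^k(X)$, the object $H^k(X)\,s$ is a module. Thus applying $s$ to \eqref{eq:trunc} gives the truncation triangle of $Xs$.
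\end{proof}

\subsection{The Garside element}
Let $T=\{s,t\}$ and $\Delta$ be as in Section~\ref{subsec:dihedral}, and let $\Gamma_T=\Gamma_s\cup\Gamma_t$. The next proof follows the method of Brav and Thomas \cite{BT11}, who test the extreme cohomology against simple objects.

\begin{lem}
\label{lem:Delta}
Let $Y\in\cD$.
\begin{enumerate}[(i)]
\item If $Ys^{-1},Yt^{-1}\in\cD^{\le k}$, then $Y\Delta^{-1}\in\cD^{\le k}$.
\item If $Ys,Yt\in\cD^{\ge k}$, then $Y\Delta\in\cD^{\ge k}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:BIRS}(i), we have $E_i\Lt I_i\cong E_i[1]$, and $E_ir\cong E_i[1]$ for $r\in T$ and $i\in\Gamma_r$. For $i\in\Gamma_T$, choose a reduced word for $w_0$ starting with $i$. By Theorem~\ref{thm:BIRS}(iii,iv), the object $E_i\Delta[-1]$ is a module with dimension vector $-w_0(\alpha_i)$. This is a simple root $\alpha_{i^*}$, where $i\mapsto i^*$ is an involution of $\Gamma_T$. Thus $E_i\Delta\cong E_{i^*}[1]$. Consequently, for $r\in T$ with $i^*\in\Gamma_r$, we have
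\[
E_i\,\Delta r^{-1}\cong E_{i^*}\cong E_i\,\Delta^{-1}r.
\]

For (i), suppose that the highest nonzero cohomology of $Y\Delta^{-1}$ has degree $l>k$. By \eqref{eq:outside}, it is supported on $\Gamma_T$, and so it has a quotient $E_i$ with $i\in\Gamma_T$. This gives a nonzero morphism $Y\Delta^{-1}\to E_i[-l]$. Applying $\Delta r^{-1}$, we obtain a nonzero morphism $Yr^{-1}\to E_{i^*}[-l]$, which contradicts $Yr^{-1}\in\cD^{\le k}$.

For (ii), suppose that the lowest nonzero cohomology of $Y\Delta$ has degree $l<k$. It has a submodule $E_i$ with $i\in\Gamma_T$, which gives a nonzero morphism $E_i[-l]\to Y\Delta$. Applying $\Delta^{-1}r$, we contradict $Yr\in\cD^{\ge k}$.
\end{proof}

\section{Dihedral convexity}
\label{sec:dihedral}

Throughout this section, we fix $T=\{s,t\}$ with $m=m_{st}<\infty$, and we write $\theta=\pi/m$ and $c=c_{st}=2\cos\theta$. Given $X\in\cD$, define $h_s,h_t\in\R[z]$ by
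\[
2h_s-ch_t=\nu_s(X)-c\,d_t(X),\qquad 2h_t-ch_s=\nu_t(X)-c\,d_s(X).
\]
By \eqref{eq:nu}, the right-hand sides involve only the vertices outside $\Gamma_T$. By \eqref{eq:outside}, they do not change if we replace $X$ by $Xg$ with $g\in A_T$, and the formulas
\[
f(g\gen t)=d_s(Xg)-h_s,\qquad f(g\gen s)=d_t(Xg)-h_t
\]
define a function $f\colon\Theta^0\to\R[z]$. Let $f^k$ be its coefficient of $z^k$. A vertex $v$ is \emph{negative} if $f(v)<0$. Our aim is the following.

\begin{prop}
\label{prop:tree}
For each $X\in\cD$, the subgraph of $\Theta$ spanned by the negative vertices is empty or a tree.
\end{prop}

\subsection{Short paths}
For each edge $g$ of $\Theta$, we have
\begin{equation}
\label{eq:slope}
f(g\gen t)-\cos\theta\, f(g\gen s)=d_s(Xg)-\tfrac12\nu_s(Xg),
\end{equation}
and likewise with $s,t$ interchanged. Let $v_0\cdots v_n$ be an edge-path without backtracking. For a function $F$ on its vertices, we set
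\[
\lambda=F(v_1)-\cos\theta\,F(v_0),\qquad \mu_i=F(v_{i-1})+F(v_{i+1})-cF(v_i).
\]
By induction on $j$, we have
\begin{equation}
\label{eq:sturm}
F(v_j)=\cos(j\theta)F(v_0)+\frac{\sin(j\theta)}{\sin\theta}\,\lambda+\sum_{i=1}^{j-1}\frac{\sin((j-i)\theta)}{\sin\theta}\,\mu_i.
\end{equation}

\begin{lem}
\label{lem:short}
Let $F=f$ or $F=f^k$. Then all $\mu_i\ge0$. Furthermore,
\begin{enumerate}[(i)]
\item if $n=m$, then $F(v_0)+F(v_m)\ge0$, and
\item if $n<m$, and $F\le0$ (resp.\ $F<0$) at $v_0$ and $v_n$, then the same holds at each $v_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The two edges of the path at $v_i$ differ by a nonzero power of a generator. Thus $\mu_i\ge0$ follows from \eqref{eq:slope} and Lemma~\ref{lem:panel}(i). Part (i) is \eqref{eq:sturm} with $j=m$. For (ii), the numbers $p_j=\sin((j+\frac12)\theta)$ are positive for $0\le j\le n$, and $p_{j-1}+p_{j+1}=cp_j$. Hence each interior term of the sequence $F(v_j)/p_j$ is at most a weighted average of the two adjacent terms. Thus the maximum of this sequence is attained at an end.
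\end{proof}

\subsection{The top layer}
We say that $X$ is \emph{$k$-bounded} if $H^l(X)e_j=0$ for all $l>k$ and $j\notin\Gamma_T$. In this subsection, we assume $m\ge3$, and that $X$ is $k$-bounded with $k\ge0$. Then $h_s,h_t$ have degree $\le k$, and so $f^l\ge0$ for $l>k$.

Borrowing a term from \cite{OAI26}, we call an edge $g$ \emph{capped} if $Xg\in\cD^{\le k}$. Equivalently, $f^l$ vanishes at both endpoints of $g$ for all $l>k$. If $g$ is capped, then so is each $g'\succeq g$, and in particular each edge of $\Sigma_g$. Let $Z\subset\Theta$ be the subgraph spanned by the vertices $v$ with
\[
f^k(v)\le0\quad\text{and}\quad f^l(v)=0\ \text{ for all } l>k.
\]
All the negative vertices lie in $Z$, and all the edges of $Z$ are capped.

\begin{lem}
\label{lem:directed}
Each vertex of $Z$ lies on a capped edge. Any two capped edges have a capped lower bound with respect to $\preceq$.
\end{lem}

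\begin{proof}
Let, say, $g\gen s\in Z$. Then $N_s(H^l(Xg))=0$ for $l>k$. By \eqref{eq:les}, we have $d^l_s(Xgs^{n+1})=d^{l+1}_s(Xgs^n)$ for $l>k$, and so $gs^n$ is capped for large $n$.

Now let $g,g'$ be capped. Choose $g_0\preceq g,g'$, and let $U$ be the set of capped $u\succeq g_0$. We claim that each $u\in U$ lies above exactly one minimal element $b(u)$ of $U$. We argue by induction on the length of the positive word $g_0^{-1}u$. If $u$ is not minimal, then each element of $U$ strictly below $u$ is $\preceq ur^{-1}$ for some $r\in T$, and then $ur^{-1}\in U$. If only one of $us^{-1},ut^{-1}$ lies in $U$, we are done. If both do, then $u\Delta^{-1}\in U$ by \eqref{eq:garside} and Lemma~\ref{lem:Delta}(i). Thus $b(us^{-1})=b(u\Delta^{-1})=b(ut^{-1})$, which proves the claim. Taking $u\succeq g,g'$, we obtain $b(g)=b(u)=b(g')$.
\end{proof}

The next lemma passes from an apartment to the following one, in the spirit of \cite{Del72}.

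\begin{lem}
\label{lem:half}
Let $g$ be capped, and let $K$ be a connected component of $Z$ that contains no edge of $\Sigma_g$. Then $K\cap\Sigma_{gs}$ and $K\cap\Sigma_{gt}$ are contained in $\Sigma_g$.
\end{lem}

\begin{proof}
By symmetry, it suffices to consider $\Sigma_{gs}$. It is the union of two paths of length $m$ with common endpoints: a path $P\subset\Sigma_g$ and a path $Q=v_0\cdots v_m$, with edges
\[
P\colon\ gs,\ gst,\ gsts,\ \dots,\ g\Delta,\qquad\qquad Q\colon\ gs^2,\ gs^2t,\ gs^2ts,\ \dots,\ gs\Delta.
\]
Write the alternating word $tst\cdots$ of length $m$ as $wr$, with $r\in T$. Then $\Delta=wr=sw$, and so $s\Delta=\Delta r$. Thus the edges of $P$ and $Q$ at $v_0$ are $gs$ and $gs^2$, and their edges at $v_m$ are $gwr$ and $gwr^2$, where $g$ and $gw$ are both capped. Let $F=f^k$, and let $v_1'$ be the vertex following $v_0$ on $P$. By Lemma~\ref{lem:panel}(ii) and \eqref{eq:slope}, we have
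\begin{equation}
\label{eq:ends}
F(v_1')\le F(v_1)\qquad\text{and}\qquad\lambda=F(v_1)-\cos\theta\,F(v_0)\ge0,
\end{equation}
and the analogous inequalities hold at $v_m$.

Suppose for contradiction that $K$ contains $v_j$ with $0<j<m$. If $F(v_0)\le0$, then by Lemma~\ref{lem:short}(ii) and \eqref{eq:ends} the path $v_1'v_0v_1\cdots v_j$ lies in $K$. Thus $K$ contains an edge of $\Sigma_g$, contrary to the hypothesis. The same applies to $v_m$, and so
\begin{equation}
\label{eq:positive}
F(v_0)>0\qquad\text{and}\qquad F(v_m)>0.
\end{equation}
By \eqref{eq:sturm} and \eqref{eq:ends}, we have $0\ge F(v_j)\ge\cos(j\theta)F(v_0)$, whence $j\ge m/2$. Arguing from the other end, we obtain $j\le m/2$. This finishes the proof for $m$ odd.

It remains to exclude $j=m/2\ge2$. In that case, \eqref{eq:sturm} forces $\lambda=\mu_1=0$. Let $Y=Xgs^2$ and $M=H^k(Y)$. By \eqref{eq:slope} and Lemma~\ref{lem:panel}(ii), the equality $\lambda=0$ gives $d_s^k(Y)=d_s^k(Ys)=\frac12\nu^k_s(Y)$. The equality $\mu_1=0$ gives $d_t^k(Y)+d_t^k(Yt)=\nu_t^k(Y)$. By Lemma~\ref{lem:panel}(iii), both $Ms$ and $Mt$ are modules. By Lemma~\ref{lem:Delta}(ii), the object $M\Delta$ is a module as well, and by \eqref{eq:top} it is isomorphic to $H^k(Y\Delta)$.

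Define a function $\widetilde F$ on $\Theta^0$ in the same way as $F$, but replacing each $d^k_q(Yu)$, for $q\in T$ and $u\in A_T$, with the Euler characteristic $\sum_l(-1)^ld^l_q(Mu)$. Outside $\Gamma_T$, the cohomology of $Mu$ lies in degree $0$ and agrees with $H^k(Y)$. Moreover, consecutive edges of $Q$ differ by a single generator. Hence, taking Euler characteristics in \eqref{eq:les}, we see that all the $\mu_i$ of $\widetilde F$ along $Q$ vanish. By \eqref{eq:sturm}, we have $\widetilde F(v_0)+\widetilde F(v_m)=0$. On the other hand, $v_0$ lies on the edge $gs^2$, and $v_m$ lies on the edge $gs^2wr=gs^2\Delta$. Since $M=H^k(Y)$ and $M\Delta\cong H^k(Y\Delta)$ are modules, $\widetilde F$ agrees with $F$ at $v_0$ and $v_m$. This contradicts \eqref{eq:positive}.
\end{proof}

\subsection{Negative vertices}

\begin{lem}
\label{lem:diameter}
For each $X\in\cD$, any two negative vertices are at distance $\le m$ in $\Theta$.
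\end{lem}

\begin{proof}
If $m=2$, then $\Theta$ is complete bipartite, so we can assume $m\ge3$. We prove the lemma for all $k$-bounded $X$, by induction on $k\ge-1$. For $k=-1$, we have $h_s=h_t=0$, and so there are no negative vertices. Let $k\ge0$, and suppose for contradiction that $x,y$ are negative vertices at distance $>m$.

\medskip
\noindent\underline{Step 1: $x$ and $y$ lie in the same component of $Z$.}
By Lemma~\ref{lem:directed}, there are edges $g\ni x$ and $g'\ni y$, and a capped edge $b\preceq g,g'$. We apply Lemma~\ref{lem:half} repeatedly along a positive word from $b$ to $g$. It shows that either $x\in\Sigma_b$, or the component of $x$ contains an edge of $\Sigma_b$. The same holds for $y$. Since $x,y$ cannot both lie on the $2m$-cycle $\Sigma_b$, one of the two components contains an edge of $\Sigma_b$, and the other contains a vertex of $\Sigma_b$. This vertex is joined to an endpoint of that edge by a subpath of $\Sigma_b$ of length $<m$, which lies in $Z$ by Lemma~\ref{lem:short}(ii).

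\medskip
\noindent\underline{Step 2: Truncation.}
Let $\gamma=v_0\cdots v_n$ be a shortest path in $Z$ from $x$ to $y$, with edges $g_1,\dots,g_n$. We have $n>m$ and $f^k\le0$ on $\gamma$. Lemma~\ref{lem:short}(i), applied to $v_0\cdots v_m$ and to $v_1\cdots v_{m+1}$, gives $f^k(v_0)=f^k(v_1)=0$. Since $\mu_i\ge0$, it follows inductively that $f^k$ vanishes on all of $\gamma$.

Two consecutive edges of $\gamma$ are, in some order, $g$ and $gr^p$ with $r\in T$ and $p>0$. We apply Lemma~\ref{lem:panel} to $Xg\in\cD^{\le k}$ and $r$. By \eqref{eq:slope}, we have $\delta_0=\delta_p=\nu/2$. By parts (i) and (ii) of that lemma, we have $\delta_0=\delta_1=\dots=\delta_p=\nu/2$. Applying part (iii) $p$ times, we obtain $(Xg)^{<k}\,r^p\cong(Xgr^p)^{<k}$. Consequently, the object $X'=(Xg_1)^{<k}\,g_1^{-1}$ satisfies
\[
X'g_i\cong(Xg_i)^{<k}\qquad\text{for } i=1,\dots,n.
\]
Thus $X'$ is $(k-1)$-bounded, and along $\gamma$ its function $f'$ is obtained from $f$ by deleting the terms of degree $\ge k$. These terms vanish on $\gamma$, and so $x,y$ are negative for $X'$. This contradicts the inductive hypothesis.
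\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
By Lemma~\ref{lem:short}(i), no path of length $m$ without backtracking has both endpoints negative. In particular, there is no embedded cycle of negative vertices, since we could wind such a path around it. Together with Lemma~\ref{lem:diameter}, this also shows that a geodesic between two negative vertices has length $<m$. By Lemma~\ref{lem:short}(ii), all its vertices are negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
Let $d_s(g)=d_s(E_og)$. Definition~\ref{def:profile}(1) holds with the monoid generated by the weights $w_i$, and (2) follows from \eqref{eq:outside}. By \eqref{eq:outside} and \eqref{eq:nu}, we have $\nu_s(E_og)=1+\sum_{t\ne s}c_{st}d_t(g)$. Thus $h_s(g\gen s)=\frac12\nu_s(E_og)$, and so (3) follows from Lemma~\ref{lem:panel}(i). Similarly, for $X=E_og$ the polynomials $h_s,h_t$ of this section are the coordinates of $h(gA_T)$ in $T$. Hence (4) is Proposition~\ref{prop:tree}.
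\end{proof}

\section{$3$-dimensional Artin groups}
\label{sec:3dim}

In this section, we prove Theorem~\ref{thm:criterion}. Fix a convex profile $d$ on $A$. The \emph{height} of a vertex $\sigma=gA_T$ of $\Phi$ is
\[
H(\sigma)=\sum_{s\in S}h_s(\sigma)\in\R[z].
\]
By Lemma~\ref{lem:PF}(i) and Definition~\ref{def:profile}(1), each $h_s(\sigma)$ has nonnegative coefficients, and the coefficients of all the heights lie in one finitely generated submonoid of $\R_{\ge0}$. Such a monoid is well-ordered, and hence so is the set of heights. We order the pairs $\eta(\sigma)=(H(\sigma),-|T|)$ lexicographically. Then $\eta$ takes values in a well-ordered set, and it takes distinct values on neighbours. The descending link of $\sigma$ is the join of the geometric realisations of the posets
\[
L^-(\sigma)=\{\sigma'\subsetneq\sigma\mid H(\sigma')<H(\sigma)\},\qquad L^+(\sigma)=\{\sigma'\supsetneq\sigma\mid H(\sigma')\le H(\sigma)\}.
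\]

\begin{lem}
\label{lem:upper}
Let $\sigma=gA_T$ and $T\subset R\subset S$. Then the poset of those elements of $L^+(\sigma)$ that are contained in $gA_R$ is empty or contractible.
\end{lem}

\begin{proof}
Let $h=h(\sigma)$ and $\rho_s=(Ch)_s-1$, so that $\rho$ vanishes on $T$. For spherical $T'\supsetneq T$, the vector $h(gA_{T'})$ is obtained from $h$ by subtracting $C_{T'}^{-1}(\rho|_{T'})$ from its coordinates in $T'$. Thus
\[
H(\sigma)-H(gA_{T'})=\sum_{s\in T'\setminus T}\kappa_s\rho_s,
\]
where the $\kappa_s$ are the column sums of $C_{T'}^{-1}$, which are positive by Lemma~\ref{lem:PF}(i).

Let $J=\{s\in R\mid\rho_s\ge0\}\supset T$. If $gA_{T'}$ belongs to our poset, then $T'\cap J\ne T$. In particular, the poset is empty for $J=T$. Otherwise, we evaluate $h$ at a large real number $z$, and deduce from Lemma~\ref{lem:PF}(ii) that $J$ is spherical. Hence the poset contains each $gA_{T'}$ with $T\subsetneq T'\subset J$. The map $gA_{T'}\mapsto gA_{T'\cap J}$ is then an order-preserving self-map of the poset, and it is $\le$ the identity. Thus it is homotopic to the identity. Its image is a cone with apex $gA_J$.
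\end{proof}

\begin{lem}
\label{lem:lower}
If $\sigma$ has rank $\le2$, then $L^-(\sigma)$ is empty or contractible.
\end{lem}

\begin{proof}
In rank $0$, the poset is empty. In rank $1$, it consists of the negative elements of $\sigma$, and we apply Definition~\ref{def:profile}(3).

Let $\sigma$ be a coset of $A_{\{s,t\}}$. Its proper subcosets span the barycentric subdivision of the graph in Definition~\ref{def:profile}(4). For an edge $g\in\sigma$ with endpoints $u=g\gen t$ and $v=g\gen s$, write $f(u)=d_s(g)-h_s(\sigma)$ and $f(v)=d_t(g)-h_t(\sigma)$. The definition of the harmonic extension gives
\[
H(\{g\})-H(\sigma)=f(u)+f(v),\qquad H(v)-H(\sigma)=\big(1+\tfrac12c_{st}\big)f(v),
\]
and likewise for $u$. Thus $L^-(\sigma)$ consists of the negative vertices, the midpoints of all the edges with two negative endpoints, and the midpoints of some of the edges with one negative endpoint. Hence it deformation retracts onto the subgraph spanned by the negative vertices, which is empty or a tree.
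\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the descending link of each vertex of rank $\le2$ is empty or contractible.

Let $\sigma$ have rank $3$. Since $A$ has dimension $\le3$, the descending link of $\sigma$ is $K=L^-(\sigma)$. We restrict $\eta$ to $K$. A vertex $\tau$ of $K$ has rank $\le2$ and satisfies $H(\tau)<H(\sigma)$. Thus its descending link in $K$ is the join of $L^-(\tau)$ and of the poset of those elements of $L^+(\tau)$ that are contained in $\sigma$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, this join is empty or contractible. By Lemma~\ref{lem:morse} with $q=0$, we obtain $H_n(K)=0$ for all $n\ge1$.

We can now apply Lemma~\ref{lem:morse} with $q=1$ to $\Phi$. It gives $H_n(\Phi)=0$ for all $n\ge2$. Since $\Phi$ is simply connected by Theorem~\ref{thm:CD}, it is contractible by the theorems of Hurewicz and Whitehead.
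\end{proof}

\begin{thebibliography}{AIRT12}

\bibitem[AIRT12]{AIRT12}
C.~Amiot, O.~Iyama, I.~Reiten, and G.~Todorov, \emph{Preprojective algebras and $c$-sortable words}, Proc. Lond. Math. Soc. \textbf{104} (2012), 513--539.

\bibitem[BB97]{BB97}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[BIRS09]{BIRS09}
A.~B. Buan, O.~Iyama, I.~Reiten, and J.~Scott, \emph{Cluster structures for $2$-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem[Bou02]{Bou02}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer, 2002.

\bibitem[BS72]{BS72}
E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[BT11]{BT11}
C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

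\bibitem[CD95]{CD95}
R.~Charney and M.~W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

\bibitem[Cri99]{Cri99}
J.~Crisp, \emph{Injective maps between Artin groups}, Geometric group theory down under, de Gruyter, 1999, 119--137.

\bibitem[Del72]{Del72}
P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[HH26]{HH26}
N.~Hoda and J.~Huang, \emph{From trees to tripods: proof of $K(\pi,1)$ for Artin groups with $ABI$-type spherical parabolics}, arXiv:2602.17983.

\bibitem[HL24]{HL24}
E.~Heng and A.~M. Licata, \emph{Stability conditions and Artin--Tits groups}, arXiv:2412.15919.

\bibitem[HP25]{HP25}
J.~Huang and P.~Przytycki, \emph{353-combinatorial curvature and the $3$-dimensional $K(\pi,1)$ conjecture}, arXiv:2509.06914.

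\bibitem[Lek83]{Lek83}
H.~van~der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint dated 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Par14]{Par14}
L.~Paris, \emph{$K(\pi,1)$ conjecture for Artin groups}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014), 361--415.

\bibitem[PS21]{PS21}
G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\end{thebibliography}

\end{document}
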